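\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ZV}{Z_{\textup{8V}}}
\newcommand{\ZE}{Z_{\textup{EC}}}
\newcommand{\ZC}{Z_{\textup{CL}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title[FPRAS for the eight-vertex model via splitting vertices]
{FPRAS for the eight-vertex model via splitting vertices\\ (and no change of basis)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why can the eight-vertex model be approximated on planar and on bipartite graphs
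at parameters where it is NP-hard to approximate in general? Cai and Liu proved
that it can, by using groups of holographic transformations to transport an
earlier FPRAS. We give a short proof of their theorems, for the same regions,
that needs neither the transformations nor the earlier FPRAS. Splitting vertices
turns every case into one cluster model with nonnegative weights, and the
single-site Metropolis chain of this model mixes rapidly. The same chain also
samples the original model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a 4-regular graph $G=(V,E)$ on $n$ vertices, with loops and parallel
edges allowed. The half-edges at each vertex are numbered 1 to 4, in cyclic order
if $G$ is a plane graph. A state of the eight-vertex model is an orientation in
which every out-degree is even. If we write $1$ on the tail and $0$ on the head
of each edge, then every vertex sees one of the eight vectors in
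Table~\ref{tab:types}.

\begin{table}[ht]
\centering
\caption{The four types of local configurations.}\label{tab:types}
\begin{tabular}{@{}lcccc@{}}
\toprule
Type & $1$ & $2$ & $3$ & $0$\\
\midrule
Vectors & $1100,\ 0011$ & $1001,\ 0110$ & $1010,\ 0101$ & $0000,\ 1111$\\
Weight & $a$ & $b$ & $c$ & $d$\\
\bottomrule
\end{tabular}
\end{table}

Fix weights $a,b,c,d\ge0$. Let the \emph{vertex function} $f$ on $\F^4$ be given
by the table, and be zero on vectors of odd weight. Writing $x_v$ for the vector
that $v$ sees, the partition function is
\begin{equation}\label{eq:Z}
\ZV(G;a,b,c,d)=\sum_{\text{orientations }x}\ \prod_{v\in V}f(x_v).
\end{equation}
What is known about approximating it is expressed through three sets of
nonnegative 4-tuples.
\begin{itemize}
\item $\cX$: each of $a,b,c,d$ is at most the sum of the other three;
\item $\cY$: $a+d\le b+c$, \ $b+d\le a+c$, \ and \ $c+d\le a+b$;
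\item $\cZ$: each of $a^2,b^2,c^2,d^2$ is at most the sum of the other three.
\end{itemize}

On the square lattice, $\cX$ is the disordered phase and its complement
$\overline{\cX}$ consists of the ordered phases~\cite{Bax82}. Cai, Liu, Lu and
Yu~\cite{CLLY20} showed that on general 4-regular graphs approximation is NP-hard
in $\overline{\cX}$, trivial cases aside, and that there is an
FPRAS\footnote{That is, a randomized algorithm that runs in time polynomial in
$n$ and $1/\varepsilon$ and has relative error at most $\varepsilon$ with
probability at least $3/4$. As usual, irrational parameters are assumed to be
computable to $t$ digits in time polynomial in $t$.} in $\cY\cap\cZ$.
Cai and Liu~\cite{CL20a} then reached into the ordered phases on planar and on
bipartite graphs. Their main results are the following two theorems, which we
state with the full regions of their Corollaries~4.3 and~5.3 (see
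Remark~\ref{rem:same}). Put $\sigma=(a+b+c+d)/2$.

\begin{theorem}\label{thm:planar}
There is an FPRAS for $\ZV(G;a,b,c,d)$ on 4-regular plane graphs whenever
$(a,b,c,d)$ or $(\sigma-b,\sigma-a,\sigma-d,|\sigma-c|)$ lies in $\cY\cap\cZ$.
This covers a nonempty open subset of
$\cX\cap\overline{\cY}\cap\overline{\cZ}$ and one of $\overline{\cX}$.
\end{theorem}

\begin{theorem}\label{thm:bipartite}
There is an FPRAS for $\ZV(G;a,b,c,d)$ on 4-regular bipartite graphs whenever
$(a,b,c,d)$ or $(\sigma-a,\sigma-b,\sigma-c,|\sigma-d|)$ lies in $\cY\cap\cZ$.
This covers a nonempty open subset of $\cX\cap\overline{\cY}$ and one of
$\overline{\cX}$.
\end{theorem}

The original proof has two layers. In~\cite{CL20a}, two complex holographic
transformations are composed with bijections to an even-coloring model. The
resulting matrix groups, of orders 6 and 12, carry the parameters into
$\cY\cap\cZ$, and the FPRAS of~\cite{CLLY20} is invoked. That FPRAS runs a chain
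on orientations with defects. It needs a conductance bound, a bound on the total
weight of the defective states, and a special self-reduction, and all three rest
on closure properties of four-legged gadgets. Today the second layer could
instead be obtained by reducing to perfect matchings~\cite{CL20b} and applying the
new FPRAS for general graphs~\cite{Ope26,LM26}, but that is a much harder theorem.

In this paper we replace both layers by one model, in which each vertex is either
left whole or split in two. Counting the cycle space of the split graph in three
ways does the work of the holographic transformations and their groups
(Sections~\ref{sec:coloring}--\ref{sec:graphs}). The states of the model form a
product set, so its Markov chain has no defective states and the self-reduction
is plain conditioning. In place of the closure properties we use the fact that a
linear system has no more solutions than its homogeneous version
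(Section~\ref{sec:mixing}). Only textbook results are quoted. Since every
step is a coupling of nonnegative weights, we also obtain a sampler for the
original model (Remark~\ref{rem:sample}).

Several ingredients come from earlier work. The even-coloring model and
Lemma~\ref{lem:tau} are those of Cai and Liu. Breaking up or freezing vertices
goes back to the cluster algorithms of Evertz, Lana and Marcu~\cite{ELM93} and
Kawashima~\cite{Kaw96}; related representations appear in~\cite{CLLY20,Rya26}.
Our three counts parallel the couplings of the Ising random-cluster model with
spins~\cite{ES88} and with even subgraphs~\cite{GJ09}. Unwinding circuits is due
to Jerrum and Sinclair~\cite{JS89}, and we use it in the form given by
McQuillan~\cite{McQ13}, as does~\cite{CLLY20}. Lifting such paths to a cluster
model is the idea of Guo and Jerrum~\cite{GJ18} for the Ising model. Our
contribution is to find a single model on which these ideas prove all cases of
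both theorems at once.

\section{The even-coloring model}\label{sec:coloring}

Let $H$ be the set of half-edges of $G$. An \emph{assignment} is a vector
$x\in\F^H$. It is an \emph{orientation} if the two halves of every edge have
different values, and a \emph{coloring} if the two halves of every edge have the
same value. It is \emph{even} if every $x_v$ has even weight. The partition
function of the even-coloring model is the sum~\eqref{eq:Z} taken over colorings:
\[
\ZE(G;a,b,c,d)=\sum_{\text{colorings }x}\ \prod_{v\in V}f(x_v).
\]

\begin{notation}
The four types are the cosets of $\{0000,1111\}$ among the even vectors of
$\F^4$. They therefore form a group, written $\oplus$, with identity $0$ and with
$i\oplus i=0$ and $1\oplus2=3$. For $i\in\{1,2,3\}$, the supports of the two
vectors of type $i$ partition $\{1,2,3,4\}$ into two pairs. We call this
partition $\rho_i$.
\end{notation}

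\section{The cluster model}\label{sec:cluster}

A \emph{splitting} is a vector $\omega\in\{0,1,2,3\}^V$. It defines a graph
$G_\omega$ on the same edges. A vertex with $\omega_v=0$ is left whole, and a
vertex with $\omega_v=i\ne0$ is replaced by two vertices of degree two, one for
each pair of $\rho_i$. Suppose $G_\omega$ has $k(\omega)$ components and
$j(\omega)$ whole vertices. It has $2n$ edges and $2n-j(\omega)$ vertices, so the
size of its cycle space over $\F$ is
\[
N(\omega)=2^{k(\omega)+j(\omega)}.
\]
For weights $p=(p_1,p_2,p_3,p_0)$, the \emph{cluster model} has partition function
\[
\ZC(G;p)=\sum_{\omega}N(\omega)\prod_{v\in V}p_{\omega_v}.
\]

\begin{notation}
Let $P=p_1+p_2+p_3$ and
$\Phi(p)=(P-p_1+p_0,\ P-p_2+p_0,\ P-p_3+p_0,\ p_0)$.
We say that $\omega$ \emph{fits} an assignment $x$ if the values of $x$ add up,
modulo 2, to $1$ at each vertex of degree two of $G_\omega$ and to $0$ at each
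whole vertex.
\end{notation}

\begin{lemma}\label{lem:three}
For every 4-regular graph $G$, the number $\ZC(G;p)$ is equal to each of
\[
\ZE(G;p_1+p_0,p_2+p_0,p_3+p_0,P+p_0),\qquad
\ZV(G;\Phi(p)),\qquad
\ZE(G;p_1,p_2,p_3,P+2p_0).
\]
\end{lemma}

\begin{proof}
With each $\omega$ we associate three families of assignments $x$.
\begin{enumerate}
\item[(i)] The colorings whose values add up to $0$ at every vertex of $G_\omega$.
They form the cycle space, so there are $N(\omega)$ of them.
\item[(ii)] The orientations that $\omega$ fits. These arise from (i) by adding
one Eulerian orientation of $G_\omega$, so again there are $N(\omega)$ of them.
\item[(iii)] The colorings that are constant on every component of $G_\omega$.
There are $N(\omega)/2^{j(\omega)}$ of them.
\end{enumerate}
Give each pair $(\omega,x)$ the weight $\prod_vp_{\omega_v}$, using $2p_0$ in
place of $p_0$ in case (iii). In all three cases, summing over $x$ first yields
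$\ZC(G;p)$. If we sum over $\omega$ first, the sum factors, and each vertex
contributes the total weight of the values $\omega_v$ that $x_v$ allows. An odd
$x_v$ allows none, and for an even $x_v$ we have:
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
&\multicolumn{2}{l}{$x_v$ of type $i\ne0$}&\multicolumn{2}{l}{$x_v$ of type $0$}\\
&allowed&total&allowed&total\\
\midrule
(i)&$0$ and $i$&$p_i+p_0$&all&$P+p_0$\\
(ii)&all but $i$&$P-p_i+p_0$&$0$&$p_0$\\
(iii)&$i$&$p_i$&all&$P+2p_0$\\
\bottomrule
\end{tabular}
\end{center}
These are the three vertex functions in the statement.
\end{proof}

\begin{corollary}\label{cor:fold}
If $(\sigma-a,\sigma-b,\sigma-c,|\sigma-d|)=\Phi(p)$, then
$\ZE(G;a,b,c,d)=\ZC(G;p)$.
\end{corollary}

\begin{proof}
The numbers $\sigma-a,\sigma-b,\sigma-c,\sigma-d$ add up to $2\sigma$, and the
first three add up to $2P+3p_0$. If $\sigma-d=p_0$, then $\sigma=P+2p_0$ and
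$(a,b,c,d)=(p_1+p_0,p_2+p_0,p_3+p_0,P+p_0)$. If $\sigma-d=-p_0$, then
$\sigma=P+p_0$ and $(a,b,c,d)=(p_1,p_2,p_3,P+2p_0)$.
Lemma~\ref{lem:three} covers both.
\end{proof}

Call $p$ \emph{admissible} if it is nonnegative and nonzero and $\Phi(p)\in\cZ$.
The inverse of $\Phi$ is
\[
(a,b,c,d)\longmapsto\tfrac12\,(b+c-a-d,\ \ a+c-b-d,\ \ a+b-c-d,\ \ 2d),
\]
so the nonzero points of $\cY\cap\cZ$ are exactly the points $\Phi(p)$ with $p$
admissible. The next theorem is proved in Section~\ref{sec:mixing}.

\begin{theorem}\label{thm:cluster}
For every admissible $p$, there is an FPRAS for $\ZC(G;p)$ on all 4-regular graphs.
\end{theorem}

\section{Planar graphs and bipartite graphs}\label{sec:graphs}

\begin{lemma}\label{lem:tau}
$\ZV(G;a,b,c,d)$ equals $\ZE(G;b,a,d,c)$ if $G$ is a plane graph, and equals
$\ZE(G;a,b,c,d)$ if $G$ is bipartite.
\end{lemma}

\begin{proof}
The faces of a plane graph with even degrees can be properly colored black and
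white. Let $\tau$ direct each edge so that its black face is on the left. Incoming
and outgoing edges then alternate around each vertex, so $\tau$ has type $3$
everywhere. In a bipartite graph, let $\tau$ direct all edges from one side to the
other, so that it has type $0$ everywhere. The map $x\mapsto x+\tau$ is a
bijection from even orientations to even colorings. In the first case it exchanges
the types $1\leftrightarrow2$ and $3\leftrightarrow0$, and in the second it
preserves types.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:planar} and~\ref{thm:bipartite}]
Write the tuple that lies in $\cY\cap\cZ$ as $\Phi(p)$. If this tuple is
$(a,b,c,d)$, then $\ZV(G;a,b,c,d)=\ZC(G;p)$ by Lemma~\ref{lem:three}. Otherwise
the same equality follows from Lemma~\ref{lem:tau} and Corollary~\ref{cor:fold}.
The value is $0$ if $p=0$, and Theorem~\ref{thm:cluster} applies if $p\ne0$.

For the open sets, note that $(3,3,3,1)$ is interior to the cone $\cY\cap\cZ$.
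The second tuple of Theorem~\ref{thm:planar} is a positive multiple of it at
$(1,1,2,1)$, which is interior to $\cX\cap\overline{\cY}\cap\overline{\cZ}$, and at
$(1,1,5,1)$, which is interior to $\overline{\cX}$. For
Theorem~\ref{thm:bipartite}, use $(1,1,1,2)$ and $(1,1,1,5)$.
\end{proof}

\begin{remark}\label{rem:same}
The regions in~\cite{CL20a} are the preimages of $\cY\cap\cZ$ under the matrices
listed in Tables~1 and~2 there. Up to sign changes of the input, each of these
matrices is the identity or one of the two linear maps obtained by choosing a sign
for the absolute value in the corresponding theorem above. The sign changes are
$d\mapsto-d$ and, for bipartite graphs, negation of all four weights. Neither
affects $\ZV$, because an even orientation has as many sources as sinks and a
4-regular bipartite graph has an even number of vertices. Thus all of those
regions are covered. So are square tori with even sides, which have both kinds of
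orientation $\tau$.
\end{remark}

\section{Rapid mixing}\label{sec:mixing}

We now allow each vertex $v$ its own admissible weights $p^v$. Let $f_v$ be the
vertex function with parameters $\Phi(p^v)$, and put
\[
W(\omega)=\prod_vp^v_{\omega_v},\qquad
R=\sum_\omega N(\omega)W(\omega),\qquad
\pi(\omega)=\frac{N(\omega)W(\omega)}{R},\qquad
F(x)=\prod_vf_v(x_v).
\]
By row (ii) of the table in the proof of Lemma~\ref{lem:three}, $F(x)$ is the sum
of $W(\omega)$ over all $\omega$ that fit $x$. This holds for every assignment $x$.
When $F(x)>0$, let $\nu_x$ be the distribution on these $\omega$ with
$\nu_x(\omega)=W(\omega)/F(x)$. It is a product distribution, and its factor at
$v$ depends only on $x_v$. When $F(x)=0$, put $\nu_x=0$.

For $S\subseteq E$, let $\Omega_S$ consist of the assignments in which the edges
with equal halves are exactly those of $S$. Thus $\Omega_\emptyset$ is the set of
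orientations. The $x\in\Omega_S$ that a given $\omega$ fits are the solutions of a
linear system over $\F$, and $S$ enters only its right-hand side. For
$S=\emptyset$ there are $N(\omega)>0$ solutions, so for any $S$ there are either
$N(\omega)$ or none. Therefore
\begin{equation}\label{eq:defect}
\sum_{x\in\Omega_S}\frac{F(x)}{R}\,\nu_x(\omega)\le\pi(\omega)
\qquad\text{and, summing over $\omega$,}\qquad
\sum_{x\in\Omega_S}\frac{F(x)}{R}\le1,
\end{equation}
with equality in both when $S=\emptyset$.

The next lemma says that $f_v$ is windable in the sense of~\cite{McQ13}. It is
the only place where $\cZ$ is used.

\begin{lemma}\label{lem:wind}
There are numbers $B_v(s,s',m)\ge0$, indexed by even vectors $s,s'\in\F^4$ and
partitions $m$ of $\{l:s_l\ne s'_l\}$ into pairs, with the following properties.
First, $\sum_mB_v(s,s',m)=f_v(s)f_v(s')$. Second, $B_v(s,s',m)$ does not change
when the two coordinates of a pair of $m$ are flipped in both $s$ and $s'$.
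\end{lemma}

\begin{proof}
If $s$ and $s'$ differ in at most two places, then $m$ is unique and a flip just
exchanges $s$ with $s'$. Take $B_v=f_v(s)f_v(s')$.

Otherwise $s$ and $s'$ are complementary, and so have the same type $t$. Let
$\alpha_t=f_v(s)^2$. Partition a circle into four half-open arcs of lengths
$\alpha_0,\dots,\alpha_3$, and let $\beta(t,t')$ be the measure of the set of
points of arc $t$ whose antipode lies in arc $t'$. Then $\beta$ is symmetric and
$\sum_{t'}\beta(t,t')=\alpha_t$. Also $\beta(t,t)=0$, since $\Phi(p^v)\in\cZ$ means
that no arc is longer than a half circle. Take
$B_v(s,s',\rho_i)=\beta(t,t\oplus i)$. These three numbers add up to $\alpha_t$.
Flipping a pair of $\rho_i$ changes the type to $t\oplus i$, and hence replaces
$\beta(t,t\oplus i)$ by the equal number $\beta(t\oplus i,t)$.
\end{proof}

\begin{lemma}\label{lem:path}
There is a random sequence of splittings $\omega^0,\dots,\omega^{3n}$ such that
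\begin{enumerate}
\item consecutive terms differ in at most one vertex;
\item $\omega^0$ and $\omega^{3n}$ are independent, each with law $\pi$;
\item $\Pr[\omega^t=\omega]\le2n^2\,\pi(\omega)$ for all $t$ and $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider triples $(x,y,M)$, where $x$ and $y$ are even assignments and $M=(M_v)$
pairs up, at each vertex, the half-edges on which they differ. Let
$B(x,y,M)=\prod_vB_v(x_v,y_v,M_v)$, so that $\sum_MB(x,y,M)=F(x)F(y)$. Draw a
triple with $x,y\in\Omega_\emptyset$ with probability $B(x,y,M)/R^2$. Then $x$ and
$y$ are independent orientations, each with law $F/R$.

The pairs of $M$, of which there are at most $2n$, link the edges on which $x$ and
$y$ differ into edge-disjoint circuits. Traverse these circuits one after another,
by a fixed rule that depends only on $M$, and list the pairs as they are met. Let
$u_t\in\F^H$ be the indicator of the union of the first $t$ pairs (of all pairs,
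if there are fewer than $t$), and set
\[
x^t=x+u_t,\qquad y^t=y+u_t .
\]
Then $x^0=x$, and $x^t=y$ for $t\ge2n$. The set $S$ of edges with exactly one half
in $u_t$ is either empty or consists of the first and the current edge of an
unfinished circuit. There are at most $1+\binom{2n}{2}\le2n^2$ possibilities for
$S$, and both $x^t$ and $y^t$ lie in $\Omega_S$.

For fixed $t$, the map $(x,y,M)\mapsto(x^t,y^t,M)$ is injective, because $M$
determines $u_t$. It preserves $B$ by Lemma~\ref{lem:wind}. Hence, for every even
$z\in\Omega_S$,
\begin{equation}\label{eq:visit}
\Pr[x^t=z]\le\sum_{z'\in\Omega_S}\frac{F(z)F(z')}{R^2}\le\frac{F(z)}{R},
\end{equation}
where the last step is~\eqref{eq:defect}. In particular $F(x^t)>0$ almost surely.

Given the triple, draw $\omega^0$ from $\nu_x$. For $1\le t\le2n$, the assignments
$x^{t-1}$ and $x^t$ differ in at most one vertex. Obtain $\omega^t$ from
$\omega^{t-1}$ by redrawing the value at that vertex, if there is one, from the
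corresponding factor of $\nu_{x^t}$. In the last $n$ steps, redraw the value at
each vertex in turn from the corresponding factor of $\nu_y$. Property~(1) is
clear. Given the triple, $\omega^t$ has law $\nu_{x^t}$ and
$(\omega^0,\omega^{3n})$ has law $\nu_x\otimes\nu_y$. The equality case
of~\eqref{eq:defect} now gives~(2). Finally,~\eqref{eq:visit}
and~\eqref{eq:defect} give
\[
\Pr[\omega^t=\omega]\le\sum_{|S|\in\{0,2\}}\ \sum_{z\in\Omega_S}
\frac{F(z)}{R}\,\nu_z(\omega)\le2n^2\,\pi(\omega).\qedhere
\]
\end{proof}

Let $Q$ be the lazy Metropolis chain on the support of $\pi$. With probability
$1/2$ it stays put. Otherwise it chooses a vertex and a value in $\{0,1,2,3\}$
uniformly, and accepts the resulting splitting $\omega'$ with probability
$\min\{1,\pi(\omega')/\pi(\omega)\}$. A step only requires counting components.
The chain is reversible, and it is irreducible because the support of $\pi$ is a
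product set.

\begin{theorem}\label{thm:mix}
For every $\omega$ in the support of $\pi$, the total variation distance between
$Q^T(\omega,\cdot)$ and $\pi$ is at most $\pi(\omega)^{-1/2}e^{-T/(144n^5)}$.
\end{theorem}

\begin{proof}
If $\omega$ and $\omega'$ differ in exactly one vertex, then
Lemma~\ref{lem:path}(3), applied at times $t-1$ and $t$, gives
\[
\Pr[\omega^{t-1}=\omega,\ \omega^t=\omega']
\le2n^2\min\{\pi(\omega),\pi(\omega')\}=16n^3\,\pi(\omega)Q(\omega,\omega').
\]
For a real function $g$, let
$\mathcal{E}(g)=\frac12\sum_{\omega,\omega'}\pi(\omega)Q(\omega,\omega')
(g(\omega)-g(\omega'))^2$. By Lemma~\ref{lem:path} and Cauchy--Schwarz,
\[
\operatorname{Var}_\pi(g)
=\frac12\,\mathbb{E}\bigl(g(\omega^{3n})-g(\omega^0)\bigr)^2
\le\frac{3n}{2}\sum_{t=1}^{3n}\mathbb{E}\bigl(g(\omega^t)-g(\omega^{t-1})\bigr)^2
\le144n^5\,\mathcal{E}(g).
\]
So the spectral gap is at least $1/(144n^5)$. A lazy reversible chain with gap
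$\gamma$, started at $\omega$, is within $\pi(\omega)^{-1/2}e^{-\gamma T}$ of
stationarity after $T$ steps~\cite[Proposition~3]{DS91}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
We reduce counting to sampling in the standard way~\cite{JVV86}. Let $p^v=p$ for
all $v$, let $p_i$ be a largest entry of $p$, and let $\omega^*$ have value $i$
everywhere. Splitting a whole vertex lowers $j$ by one and raises $k$ by zero or
one. Hence changing a splitting at one vertex changes $N$ by a factor of at most
$2$. So, given any values at the other vertices, $\omega_v=i$ has probability at
least $p_i/(p_i+3\cdot2p_i)=1/7$.

Order the vertices as $v_1,\dots,v_n$. Let $\pi_r$ be $\pi$ conditioned on value
$i$ at $v_1,\dots,v_{r-1}$, and let $q_r=\pi_r(\omega_{v_r}=i)\ge1/7$. Then
\[
\pi_r(\omega^*)=q_r\cdots q_n\ge7^{-n}
\qquad\text{and}\qquad
\ZC(G;p)=\frac{N(\omega^*)\,p_i^{\,n}}{q_1\cdots q_n}.
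\]
The conditioning amounts to replacing $p$ by a unit vector at
$v_1,\dots,v_{r-1}$. A unit vector is admissible, since $\Phi$ maps it to
$(1,1,1,1)$ or to a permutation of $(1,1,0,0)$. Thus Theorem~\ref{thm:mix} applies
to $\pi_r$, and a run of $O(n^5(n+\log(1/\varepsilon)))$ steps from $\omega^*$
samples it with error at most $\varepsilon/(100n)$. By Hoeffding's inequality,
$O(n^2\varepsilon^{-2}\log(2n))$ independent runs estimate $q_r$ within
$\varepsilon/(50n)$, except with probability $1/(4n)$. With probability at least
$3/4$, all $n$ estimates therefore have relative error at most $\varepsilon/(7n)$.
For $\varepsilon\le1$, the formula above then gives $\ZC(G;p)$ with relative error
at most $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:sample}
The chain also samples the eight-vertex model throughout the regions of
Theorems~\ref{thm:planar} and~\ref{thm:bipartite}. Draw $\omega$ from $\pi$, and
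then draw $x$ uniformly from the relevant family in the proof of
Lemma~\ref{lem:three}, which is an affine space over $\F$. The pair $(\omega,x)$
has probability proportional to its weight. So $x$ in case (ii), or $x+\tau$ in
cases (i) and (iii), has the Gibbs distribution. The ordered phases fall under
case (iii), where the rule is to toss a fair coin for each component of $G_\omega$
and to reverse $\tau$ on the components that show heads.
\end{remark}

\section{Concluding remarks}

The identities in Sections~\ref{sec:cluster} and~\ref{sec:graphs} hold for every
$p\ge0$, and the restriction to $\cZ$ comes from Lemma~\ref{lem:wind} alone. An
FPRAS for the cluster model at all $p\ge0$ would cover the whole ordered phase
$c>a+b+d$ on plane graphs, and the whole ordered phase $d>a+b+c$ on bipartite
graphs. When $p_0=0$, the point $\Phi(p)$ is a six-vertex model whose weights
satisfy the triangle inequalities, and on loopless graphs Chen and
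Liu~\cite[Corollary~C.16]{ChL26} have recently given an FPRAS for it by other
methods. We do not know whether $Q$ mixes rapidly for all $p\ge0$.

\begin{thebibliography}{CLLY20}

\bibitem[Bax82]{Bax82}
R.~J. Baxter.
\emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

\bibitem[CL20a]{CL20a}
J.-Y. Cai and T.~Liu.
FPRAS via MCMC where it mixes torpidly (and very little effort).
arXiv:2010.05425, 2020.

\bibitem[CL20b]{CL20b}
J.-Y. Cai and T.~Liu.
Counting perfect matchings and the eight-vertex model.
In \emph{ICALP}, 2020. arXiv:1904.10493.

\bibitem[CLLY20]{CLLY20}
J.-Y. Cai, T.~Liu, P.~Lu, and J.~Yu.
Approximability of the eight-vertex model.
In \emph{CCC}, 2020. arXiv:1811.03126.

\bibitem[ChL26]{ChL26}
X.~Chen and K.~Liu.
An FPRAS for counting common bases of two matroids.
arXiv:2610.06724, 2026.

\bibitem[DS91]{DS91}
P.~Diaconis and D.~Stroock.
Geometric bounds for eigenvalues of Markov chains.
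\emph{Ann. Appl. Probab.}, 1:36--61, 1991.

\bibitem[ELM93]{ELM93}
H.~G. Evertz, G.~Lana, and M.~Marcu.
Cluster algorithm for vertex models.
\emph{Phys. Rev. Lett.}, 70:875--879, 1993.

\bibitem[ES88]{ES88}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte
Carlo algorithm. \emph{Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem[GJ09]{GJ09}
G.~Grimmett and S.~Janson.
Random even graphs. \emph{Electron. J. Combin.}, 16:R46, 2009.

\bibitem[GJ18]{GJ18}
H.~Guo and M.~Jerrum.
Random cluster dynamics for the Ising model is rapidly mixing.
\emph{Ann. Appl. Probab.}, 28:1292--1313, 2018.

\bibitem[JS89]{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent. \emph{SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~Valiant, and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
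\emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem[Kaw96]{Kaw96}
N.~Kawashima.
Cluster algorithms for anisotropic quantum spin models.
\emph{J. Stat. Phys.}, 82:131--153, 1996.

\bibitem[LM26]{LM26}
C.~Liu and B.~Meng.
A simplified proof of the FPRAS for counting perfect matchings.
arXiv:2610.26803, 2026.

\bibitem[McQ13]{McQ13}
C.~McQuillan.
Approximating Holant problems by winding. arXiv:1301.2880, 2013.

\bibitem[Ope26]{Ope26}
OpenAI.
A fully polynomial randomized approximation scheme for perfect matchings in
general graphs. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Rya26]{Rya26}
K.~Ryan.
The spin-1/2 Heisenberg XXZ chain and the Lorentz mirror model with loop weight 2.
arXiv:2608.21306, 2026.

\end{thebibliography}

\end{document}
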